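\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\HH}{\mathscr{H}^{n-1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lip}{\operatorname{lip}}

\begin{document}
\title[Extension domains for divergence-measure fields]{On extension domains for bounded divergence-measure fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

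\begin{abstract}
We determine the bounded open sets $\Omega\subset\R^n$ from which every bounded divergence-measure field can be extended to $\R^n$. They are the sets for which every bounded smooth set $E$ can be modified, on a compact subset of $\Omega$, into a set $E'$ with
\[
P(E')\le C\big(1+\HH(\partial E\setminus\Omega)\big).
\]
Every such $\Omega$ satisfies $\HH(\partial\Omega\cap\Omega^1)<\infty$. Hence, among open sets of finite perimeter, the extension domains are exactly those that can be approximated from within by smooth sets with bounded perimeters.

We then decide whether the extension can be chosen linear. In the plane it always can. In every dimension $n\ge3$ there is a bounded domain from which all fields extend, but which has no bounded linear extension operator.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $\Omega\subset\R^n$, $n\ge2$, be open. The space $\DM(\Omega)$ of bounded divergence-measure fields consists of all $F\in L^\infty(\Omega;\R^n)$ whose distributional divergence is a finite measure. It is a Banach space with the norm
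\[
\|F\|=\|F\|_\infty+|\div F|(\Omega).
\]
Such fields arise as entropy fluxes of conservation laws and as fluxes of equations of minimal surface type, see \cite{Anz,CF}. The Gauss--Green formula of \cite{CTZ} applies to sets compactly contained in the domain of the field. To use it up to a rough boundary, one first has to continue the field across that boundary.

This is one of the main reasons for studying strict interior approximation of sets \cite{CTZ,CLT,GHL}. Indeed, if smooth sets $E_k\Subset\Omega$ converge to $\Omega$ in $L^1$ with bounded perimeters, then the fields $F\chi_{E_k}$ are bounded in $\DM(\R^n)$, and so $F$ can be extended by zero. For general sets there may be no extension, and an extension may exist although the one by zero fails.

\begin{example}\label{ex}
(a) Remove from the square $(0,1)^2$ the slits $[0,\frac12]\times\{\frac1j\}$, $j\ge2$. Let $F=(-1)^je_2$ on $(0,\frac12)\times(\frac1{j+1},\frac1j)$, $j\geq1$, and $F=0$ elsewhere. Then $F$ is divergence free in the slit square. Any extension has a normal jump of size $2$ across every slit, so its divergence is not a finite measure.

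(b) The von Koch snowflake has infinite perimeter, so not even all constant fields can be extended by zero. However, it is simply connected and quasiconvex. A bounded divergence-free field in it is therefore of the form $\nabla^\perp w$ with $w$ Lipschitz, and it can be extended by extending $w$.
\end{example}

We call a bounded open set $\Omega$, connected or not, an \emph{extension domain} if every $F\in\DM(\Omega)$ is the restriction of a field in $\DM(\R^n)$. This paper answers the following question.

\begin{question}\label{q}
Which bounded open sets are extension domains? When is interior approximation with bounded perimeters necessary? Does every extension domain have a bounded linear extension operator $\DM(\Omega)\to\DM(\R^n)$?
\end{question}

As usual, $P(E)$ is the perimeter of $E$, $|E|$ is its Lebesgue measure, and $E^1$, $E^0$ are the sets of points at which $E$ has density $1$ and $0$. A smooth set is an open set with smooth boundary.

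\subsection{Previous results}
Extension by zero from regular domains goes back to Anzellotti \cite{Anz} and Chen--Frid \cite{CF}. Sufficient conditions for strict interior approximation were given by Chen--Torres--Ziemer \cite{CTZ} and by Schmidt \cite{Sch}. The most general extension theorem for bounded fields that we know is due to Chen, Li and Torres.

\begin{theorem}[\cite{CLT}]\label{thm:CLT}
A bounded open set $\Omega$ is the $L^1$ limit of smooth sets $E_k\Subset\Omega$ with $\sup_kP(E_k)<\infty$ if and only if
\begin{equation}\label{eq:CLT}
\HH(\partial\Omega\setminus\Omega^0)<\infty .
\end{equation}
In this case the zero extension of every $F\in\DM(\Omega)$ belongs to $\DM(\R^n)$.
\end{theorem}

Gui, Hu and Li \cite{GHL} made the approximation quantitative. When $P(\Omega)<\infty$, the least possible limit of $P(E_k)$ exceeds $P(\Omega)$ by an amount comparable to $\HH(\partial\Omega\cap\Omega^1)$, the size of the cracks of $\Omega$.

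There are also extension theorems for divergence-free fields on Lipschitz domains \cite{GS}, and for measure-valued and integrable fields under a mild regularity assumption \cite{Irv}. All these extension theorems give sufficient conditions. We know of no earlier characterization of extension domains for $\DM$, and of no earlier result on the last part of Question \ref{q}.

More is known for functions. Burago and Maz'ya \cite{BM} characterized $BV$-extension domains through sets of finite perimeter. Haj\l asz, Koskela and Tuominen \cite{HKT} proved that a $W^{m,p}$-extension domain with $1<p<\infty$ always has a linear extension operator. Koskela, Rajala and Zhang \cite{KRZ} proved the same for $W^{1,1}$ on bounded simply connected planar domains, and related the extension properties of a Jordan domain to those of its complement. On the other hand, the trace operator on $W^{1,1}$ and the divergence on bounded fields are known to have no bounded linear right inverse \cite{Pee,BB}.

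\subsection{Our results}
For a Lipschitz function $\varphi$ on $\R^n$, let
\[
N_\Omega(\varphi)=\inf\Big\{\int_\Omega|\nabla(\varphi+\zeta)|\,dx:\ \zeta\in C_c^\infty(\Omega)\Big\}
\]
be the value of the least gradient problem in $\Omega$ with datum $\varphi$. Our first theorem assumes nothing about $\partial\Omega$.

\begin{theorem}\label{thm:char}
For a bounded open set $\Omega\subset\R^n$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\Omega$ is an extension domain.
\item Every bounded divergence-free field in $\Omega$ has an extension in $\DM(\R^n)$.
\item There is $A<\infty$ such that, for all $\varphi\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:c}
N_\Omega(\varphi)\le A\Big(\int_{\R^n\setminus\Omega}|\nabla\varphi|\,dx+\|\varphi\|_\infty\Big).
\end{equation}
\item There is $A'<\infty$ such that for every bounded smooth set $E\subset\R^n$ there is a set $E'$ with $E'\Delta E\Subset\Omega$ and
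\[
P(E')\le A'\big(1+\HH(\partial E\setminus\Omega)\big).
\]
\end{enumerate}
\end{theorem}

In particular the snowflake is an extension domain, so an extension domain can have infinite perimeter. The quantity that governs interior approximation in \cite{GHL} is nevertheless always finite.

\begin{theorem}\label{thm:cracks}
If $\Omega$ is an extension domain and $A$ is as in \eqref{eq:c}, then
\[
\HH(\partial\Omega\cap\Omega^1)\le C(n)(1+A).
\]
\end{theorem}

This gives the converse of the extension statement in Theorem \ref{thm:CLT}.

\begin{corollary}\label{cor:fp}
For a bounded open set $\Omega$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Omega$ is an extension domain of finite perimeter.
\item The zero extension of every $F\in\DM(\Omega)$ belongs to $\DM(\R^n)$.
\item $\Omega$ is the $L^1$ limit of smooth sets $E_k\Subset\Omega$ with bounded perimeters.
\end{enumerate}
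\end{corollary}

Our main results concern linearity. Here the answer depends on the dimension.

\begin{theorem}\label{thm:plane}
Every extension domain $\Omega\subset\R^2$ has a linear extension operator $\DM(\Omega)\to\DM(\R^2)$ of norm at most $C(1+A)$, where $C$ is an absolute constant and $A$ is as in \eqref{eq:c}.
\end{theorem}

\begin{theorem}\label{thm:counter}
For every $n\ge3$ there is a bounded connected extension domain $\Omega\subset\R^n$ that has no bounded linear extension operator $\DM(\Omega)\to\DM(\R^n)$.
\end{theorem}

\subsection*{Some more remarks}
Condition (d) resembles the Burago--Maz'ya condition for the complement of $\Omega$. The additive constant accounts for the finite measure that the divergence of an extension is allowed to carry.

Garc\'ia-Bravo, Ikonen and Zhu \cite[Question 1.1]{GIZ} asked, for $1<p<\infty$, whether a $W^{1,p}$-extension set also extends Banach-valued Sobolev maps. The construction behind Theorem \ref{thm:counter} shows that this fails at the endpoint $p=1$.

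\begin{corollary}\label{cor:banach}
For every $n\ge3$ there is a bounded $W^{1,1}$-extension domain $D\subset\R^n$ that has no bounded extension operator $W^{1,1}(D;c_0)\to W^{1,1}(\R^n;c_0)$, linear or not.
\end{corollary}

The operator in Theorem \ref{thm:plane} comes from the Hahn--Banach theorem and is not explicit. We do not consider unbounded fields.

\subsection{Sketch of proofs}
To extend a field is to carry the flux that leaves $\Omega$ through the complement with bounded density, losing at most a finite amount. For one field this is a max-flow min-cut problem in the sense of Strang \cite{Str}, and Theorem \ref{thm:char} follows by duality. Theorem \ref{thm:cracks} holds because near $\partial\Omega\cap\Omega^1$ the complement is too thin to carry any flux.

A linear operator has to carry many fluxes at once, without letting them cancel each other. The dual condition is then \eqref{eq:c} for maps with values in an arbitrary normed space. In the plane we derive it from the scalar condition. We view the components of $\Omega$ as faces of a planar graph, and use Kumar's theorem \cite{Kum} on multicommodity flows together with the Lipschitz extension theorem of Lee and Naor \cite{LN}.

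For $n\ge3$ we build a system of cracks across which scalar functions cannot jump much, while a certain piecewise constant map into a metric space does. We start with a flat interface of such a map and split it into a stack of nearly horizontal sheets, with total thickness of order $h$, that contains small vertical cracks. The sheets gain area of order $h^2$, whereas the cracks have area of order $h$. The stack is arranged so that a surface which follows the sheets without folding back is the graph of a $1$-Lipschitz function on the $k$-th diamond graph. Such a surface gains about $\sqrt k$ times less from the cracks than the map does. Both gains are small, but they add up when the construction is repeated on the new sheets. Finally we open the cracks into thin lenses, which form $\Omega$.

The inequality for diamond graphs is that of Newman and Rabinovich \cite{NR}. The principle that repeated substitution leaves only monotone cuts comes from the theory of embeddings into $L^1$, see \cite{CK,LR,LS}.

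\subsection*{Outline of the paper}
Section 2 collects the known results that we use. Section 3 contains the proofs, in the order in which the theorems were stated.

\section{PRELIMINARIES}
From now on $\Omega$ is bounded and open, and $S=\R^n\setminus\Omega$.

\begin{definition}
For $F\in\DM(\Omega)$ and a bounded Lipschitz function $\varphi$ on $\R^n$, the \emph{normal trace} of $F$ acts on $\varphi$ by
\[
\tau_F(\varphi)=\int_\Omega F\cdot\nabla\varphi\,dx+\int_\Omega\varphi\,d\div F .
\]
\end{definition}

We have
\begin{equation}\label{eq:local}
\tau_F(\varphi)=0\qquad\text{if }\varphi=0\text{ on }S.
\end{equation}
If $\varphi$ has compact support in $\Omega$, this follows by mollification. In general one applies this case to $\operatorname{sign}(\varphi)(|\varphi|-\epsilon)_+$ and lets $\epsilon\to0$.

Since $N_\Omega(\varphi)$ is the distance in $L^1(\Omega;\R^n)$ from $\nabla\varphi$ to $\nabla C_c^\infty(\Omega)$, the Hahn--Banach theorem gives
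\begin{equation}\label{eq:dual}
N_\Omega(\varphi)=\max\Big\{\int_\Omega F\cdot\nabla\varphi\,dx:\ \|F\|_\infty\le1,\ \div F=0\text{ in }\Omega\Big\}.
\end{equation}
By \eqref{eq:local}, $N_\Omega(\varphi)$ therefore depends only on $\varphi|_S$. Note also that \eqref{eq:c} passes by mollification to all Lipschitz functions with compact support.

We use the following three theorems.

\begin{theorem}[Meyers--Ziemer \cite{MZ}]\label{thm:MZ}
If $\nu$ is a positive measure with $\nu(B_r(x))\le r^{n-1}$ for all balls, then $\int|\varphi|\,d\nu\le C(n)\int|\nabla\varphi|\,dx$ for all Lipschitz $\varphi$ with compact support.
\end{theorem}

\begin{theorem}[Kumar \cite{Kum}]\label{thm:Kumar}
Let $\Gamma$ be a finite connected graph drawn in the plane without crossings, with nonnegative edge lengths and path distance $d_\Gamma$. There are weights $\lambda_E\ge0$, indexed by the sets $E$ of vertices, such that
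\[
\delta(x,y)=\sum_E\lambda_E|\chi_E(x)-\chi_E(y)|
\]
satisfies $\delta\le Cd_\Gamma$, and $\delta(x,y)\ge d_\Gamma(x,y)$ whenever $x$ and $y$ lie on the boundary of a common face. The constant $C$ is absolute.
\end{theorem}

\begin{theorem}[Lee--Naor \cite{LN}]\label{thm:LN}
Let $\R^2$ carry a complete Riemannian metric. Every $1$-Lipschitz map from a closed subset of $\R^2$ into a Banach space has a $C$-Lipschitz extension to $\R^2$ with values in the closed convex hull of its range. The constant $C$ is absolute.
\end{theorem}

This is the genus zero case of the theorem on surfaces in \cite{LN}. The extension constructed there is an average of values of the given map, which explains the statement about the convex hull.

Finally, we recall the diamond graphs. The graph $D_0$ is a single edge. To obtain $D_i$ from $D_{i-1}$, replace every edge $xy$ by two paths $xay$ and $xby$ with new vertices $a,b$. The pair $ab$ is called a \emph{diagonal} of generation $i$. It is not an edge. Fix $k\ge1$, let $d$ be the graph distance of $D_k$, and let $\mathscr D$ be the set of diagonals of generations $1,\dots,k$.

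The graph $D_k$ is bipartite and has $4^k$ edges. There are $4^{i-1}$ diagonals of generation $i$, and each has $d(a,b)=2^{k-i+1}$. By replacing edges with sufficiently thin rhombi, we can draw all the edges of $D_k$ and all the diagonals as straight segments in the plane, without crossings.

\begin{lemma}[cf.\ \cite{NR}]\label{lem:diamond}
We have $\sum_{ab\in\mathscr D}d(a,b)^2=k4^k$. If $g$ is a real $1$-Lipschitz function on $D_k$, then
\[
\sum_{ab\in\mathscr D}d(a,b)\,|g(a)-g(b)|\le\sqrt k\,4^k .
\]
\end{lemma}

\begin{proof}
Each generation contributes $4^k$ to the first sum. Real numbers satisfy
\[
(a-b)^2+(x-y)^2\le(x-a)^2+(a-y)^2+(x-b)^2+(b-y)^2,
\]
the difference being $(a+b-x-y)^2$. Apply this to the values of $g$ on every rhombus of every generation and add. After cancellation, $\sum_{\mathscr D}|g(a)-g(b)|^2$ is bounded by the corresponding sum over the edges of $D_k$, which is at most $4^k$. Now use the Cauchy--Schwarz inequality.
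\end{proof}

\section{Proof of Main Results}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Clearly (a) implies (b).

(b)$\Rightarrow$(c). By the open mapping theorem there is $A$ such that every divergence-free $F$ with $\|F\|_\infty\le1$ has an extension $G$ with $\|G\|\le A$. Then
\[
\int_\Omega F\cdot\nabla\varphi\,dx=-\int_SG\cdot\nabla\varphi\,dx-\int_{\R^n}\varphi\,d\div G,
\]
and \eqref{eq:c} follows from \eqref{eq:dual}.

(c)$\Rightarrow$(a). Let $F\in\DM(\Omega)$, $\varphi\in C_c^\infty(\R^n)$ and $\zeta\in C_c^\infty(\Omega)$. The truncation of $\varphi+\zeta$ at the levels $\pm\|\varphi\|_\infty$ agrees with $\varphi$ on $S$. Using \eqref{eq:local} and minimizing over $\zeta$, we get
\[
|\tau_F(\varphi)|\le\|F\|_\infty N_\Omega(\varphi)+|\div F|(\Omega)\|\varphi\|_\infty\le(1+A)\|F\|\Big(\int_S|\nabla\varphi|\,dx+\|\varphi\|_\infty\Big).
\]
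Apply the Hahn--Banach theorem in $L^1(S;\R^n)\oplus C_0(\R^n)$. It gives $G\in L^\infty(S;\R^n)$ and a finite measure $\mu$, both of norm at most $(1+A)\|F\|$, such that
\begin{equation}\label{eq:rep}
\tau_F(\varphi)=-\int_SG\cdot\nabla\varphi\,dx+\int\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}
This says that $F\chi_\Omega+G\chi_S$ has divergence $\div F-\mu$. It is an extension of $F$ with norm at most $3(1+A)\|F\|$.

(c)$\Rightarrow$(d). Put $m=\HH(\partial E\cap S)$. Choose $\xi\in C_c^\infty(\Omega;[0,1])$ with $\int_{\partial E}(1-\xi)\,d\HH\le m+1$. A sufficiently fine mollification $\varphi$ of $\chi_E$ satisfies
\[
\int_S|\nabla\varphi|\,dx\le\int(1-\xi)|\nabla\varphi|\,dx\le m+2,\qquad\int|\nabla\xi|\,|\chi_E-\varphi|\,dx\le1 .
\]
By (c), there is $\zeta\in C_c^\infty(\Omega)$ with $\int_{\R^n}|\nabla(\varphi+\zeta)|\,dx\le(A+1)(m+3)$. The function
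\[
v=\varphi+\zeta+(1-\xi)(\chi_E-\varphi)
\]
equals $\chi_E$ outside a compact subset of $\Omega$, and $|Dv|(\R^n)\le(A+3)(m+3)$. By the coarea formula we can take $E'=\{v>t\}$ for a suitable $t\in(0,1)$.

(d)$\Rightarrow$(c). Let $F$ be as in \eqref{eq:dual}, and let $F_i$ be the mollification of $F\chi_\Omega$ at scale $1/i$. Let $t\ne0$ be a regular value of $\varphi$. Then $\{\varphi=t\}$ is the boundary of a bounded smooth set $E$. Take $E'$ as in (d). For large $i$ we have $\div F_i=0$ on $E\Delta E'$, so the fluxes of $F_i$ out of $E$ and out of $E'$ agree. Hence
\[
\limsup_{i\to\infty}\Big|\int_{\{\varphi=t\}}F_i\cdot\frac{\nabla\varphi}{|\nabla\varphi|}\,d\HH\Big|\le A'\big(1+\HH(\{\varphi=t\}\cap S)\big).
\]
The integrals on the left are bounded by $\HH(\{\varphi=t\})$, which is integrable in $t$. Sard's theorem, the coarea formula and Fatou's lemma give
\[
\int_\Omega F\cdot\nabla\varphi\,dx=\lim_{i\to\infty}\int F_i\cdot\nabla\varphi\,dx\le A'\Big(2\|\varphi\|_\infty+\int_S|\nabla\varphi|\,dx\Big).
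\]
By \eqref{eq:dual}, this is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cracks}]
By \cite[2.10.48]{Fed} it suffices to bound $\HH(K)$ for compact sets $K\subset\partial\Omega\cap\Omega^1$ of finite measure. Let $\nu$ be the restriction of $\HH$ to $K$. Its upper $(n-1)$-density lies in $[2^{1-n},1]$ at $\nu$-almost every point. After discarding a part of $K$ of arbitrarily small measure, we may thus assume that $\nu(B_r(x))\le C(n)r^{n-1}$ for all $x$ and all $r\le r_0$, where $r_0>0$.

We first construct a field whose divergence lives on $K$, by a duality argument as in \cite{PT}. Partition $\R^n$ into congruent half-open cubes $R$ of diameter less than $r_0$. As $\nu$ has no atoms, there is a Borel function $s$ with values $\pm1$ such that $\int_Rs\,d\nu=0$ for every $R$. Let $\varphi\in C_c^\infty(\R^n)$ have mean $\varphi_R$ on $R$. Extend $\varphi-\varphi_R$ from $R$ by reflection and cut-off, and apply Theorem \ref{thm:MZ} to the restriction of $\nu$ to $R$. With the Poincar\'e inequality this gives
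\[
\Big|\int\varphi s\,d\nu\Big|\le\sum_R\int_R|\varphi-\varphi_R|\,d\nu\le C(n)\int|\nabla\varphi|\,dx .
\]
Hence $s\nu=\div F$ for a field $F$ on $\R^n$ with $\|F\|_\infty\le C(n)$.

The field $F$ is divergence free in $\Omega$. By the previous proof, $F|_\Omega$ has an extension $G$ with $\|G\|\le C(n)(1+A)$. Let $\mu=\div(G-F)$, and let $g\nu$ be the part of $\mu$ that is absolutely continuous with respect to $\nu$. For $\nu$-almost every $x$,
\[
|\mu-g(x)\nu|(B_r(x))=o\big(\nu(B_r(x))\big)=o(r^{n-1}).
\]
Take $\xi_r\in C_c^\infty(B_r(x);[0,1])$ with $\xi_r=1$ on $B_{r/2}(x)$ and $|\nabla\xi_r|\le4/r$. Since $G=F$ in $\Omega$ and $x\in\Omega^1$,
\[
\Big|\int\xi_r\,d\mu\Big|\le\frac4r\|G-F\|_\infty|B_r(x)\setminus\Omega|=o(r^{n-1}).
\]
Therefore $|g(x)|\,\nu(B_{r/2}(x))=o(r^{n-1})$. The upper density of $\nu$ is positive, so $g=0$ $\nu$-almost everywhere. Thus the absolutely continuous part of $\div G$ is $s\nu$, and $\HH(K)\le\|G\|$.
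\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fp}]
If (i) holds, Federer's theorem gives
\[
\HH(\partial\Omega\setminus\Omega^0)=P(\Omega)+\HH(\partial\Omega\cap\Omega^1),
\]
which is finite by Theorem \ref{thm:cracks}. So Theorem \ref{thm:CLT} yields (i)$\Rightarrow$(iii)$\Rightarrow$(ii). If (ii) holds, then $\Omega$ is an extension domain, and the constant fields $e_1,\dots,e_n$ show that $P(\Omega)<\infty$.
\end{proof}

\subsection{Linear extension in the plane}
In this subsection $n=2$, the set $\Omega$ satisfies \eqref{eq:c}, and $C$ denotes absolute constants. We write $\|D\Phi\|$ for the operator norm of the differential of a map $\Phi$.

\begin{proposition}\label{prop:vector}
Let $X$ be a finite-dimensional normed space and $\Phi\in C_c^\infty(\R^2;X)$. There is a Lipschitz map $\widetilde\Phi$ from $\R^2$ into the convex hull of $\Phi(\R^2)$ such that $\widetilde\Phi=\Phi$ on $S$ and
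\[
\int_\Omega\|D\widetilde\Phi\|\,dx\le C(1+A)\Big(\int_S\|D\Phi\|\,dx+\|\Phi\|_\infty\Big).
\]
\end{proposition}

\begin{proof}
Put $I=\int_S\|D\Phi\|\,dx$ and $M=\|\Phi\|_\infty$. We may assume that $M>0$.

\emph{Step 1: a planar graph.} Let $Q_0$ be a closed square with integer vertices whose interior contains $\overline\Omega$ and the support of $\Phi$. Choose finitely many compact sets $K_i$, lying in distinct components of $\Omega$, such that each $K_i$ is a finite union of dyadic squares, each $K_i$ has connected interior, and
\[
\int_{\Omega\setminus\bigcup K_i}\|D\Phi\|\,dx\le M .
\]
Let $U=Q_0\setminus\bigcup\operatorname{int}K_i$ and $\rho(x)=\max_{|y-x|\le2h}\|D\Phi(y)\|$. We take the dyadic number $h$ so small that $U$ and the $K_i$ are unions of squares of the grid $h\mathbb Z^2$, that $\dist(K_i,S)>h$, and that
\begin{equation}\label{eq:rho}
\int_U\rho\,dx\le I+2M .
\end{equation}
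Let $\Gamma$ be the graph formed by the vertices and sides of the grid squares in $U$. Give the edge $xy$ the length $\|\Phi(x)-\Phi(y)\|$. Each $\operatorname{int}K_i$ is a face of $\Gamma$.

Apply Theorem \ref{thm:Kumar} to every component of $\Gamma$, and in addition give the vertex set of each component the weight $2M$. We obtain weights $\lambda_E$ for which
\begin{align*}
\delta(x,y)&\le C\|\Phi(x)-\Phi(y)\|&&\text{if $xy$ is an edge},\\
\delta(x,y)&\ge\|\Phi(x)-\Phi(y)\|&&\text{if $x,y$ are vertices on the same }\partial K_i .
\end{align*}
The edges on $\partial Q_0$ have length zero. Passing to complements where necessary, we may therefore assume that no set $E$ with $\lambda_E>0$ meets $\partial Q_0$.

\emph{Step 2: a random scalar function.} We use a standard way of truncating cut metrics, see \cite{DL}. Let $s_E$ be independent random signs with $\E s_E=e^{-\lambda_E/M}$. For $x\in h\mathbb Z^2$ put $g(x)=\prod_{E\ni x}s_E$, an empty product being $1$, and interpolate bilinearly in each grid square. Then $|g|\le1$, and $g=1$ outside $Q_0$. For vertices $x,y$ of $\Gamma$,
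\[
\E|g(x)-g(y)|=1-\E[g(x)g(y)]=1-e^{-\delta(x,y)/M}.
\]
Write $\Delta(x,y)=M\,\E|g(x)-g(y)|$ for $x,y\in\R^2$. We have $1-e^{-t}\le t$ for $t\ge0$, and $1-e^{-t}\ge t/3$ for $0\le t\le2$. It follows that
\begin{equation}\label{eq:upper}
M\,\E|\nabla g|\le C\rho\ \text{ a.e. in }U,\qquad \Delta(x,y)\le C\int_\gamma\rho\,ds
\end{equation}
for every rectifiable curve $\gamma\subset U$ from $x$ to $y$, and that
\begin{equation}\label{eq:lower}
\|\Phi(x)-\Phi(y)\|\le3\Delta(x,y)\qquad\text{for vertices $x,y$ on the same }\partial K_i .
\end{equation}

For each of the finitely many outcomes $g$, apply \eqref{eq:c} to $g-1$. This gives $\tilde g\in g+C_c^\infty(\Omega)$ with $\int_\Omega|\nabla\tilde g|\,dx\le A(\int_S|\nabla g|\,dx+2)+1$. Let $\lip\tilde g(x)$ be the limit, as $r\to0$, of the Lipschitz constant of $\tilde g$ on $B_r(x)$. This function is bounded and upper semicontinuous, and it equals $|\nabla\tilde g|$ off the grid lines. Hence
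\[
w_0=\rho\chi_U+M\,\E\lip\tilde g
\]
is bounded and upper semicontinuous. By \eqref{eq:rho} and \eqref{eq:upper}, $\int_\Omega w_0\,dx\le C(1+A)(I+M)$.

\emph{Step 3: a Riemannian metric.} We claim that
\begin{equation}\label{eq:ug}
\|\Phi(x)-\Phi(y)\|\le C\int_\gamma w_0\,ds
\end{equation}
for every rectifiable curve $\gamma$ with endpoints $x,y\in S$. On $S$ we have $\|D\Phi\|\le w_0$. Splitting the integral of $(\Phi\circ\gamma)'$ over $\gamma^{-1}(S)$ and the complementary intervals, we reduce to the case in which $\gamma$ lies in $\Omega$ except for its endpoints. Then $\gamma$ meets at most one $K_i$. If it meets none, it lies in $U$ and \eqref{eq:ug} is clear.

Otherwise let $x'$ be the first point of $\gamma$ in $K_i$, and let $\gamma_x\subset U$ be the arc from $x$ to $x'$. The point $x'$ lies on an edge $e\subset\partial K_i$. Let $x''$ be an endpoint of $e$. The arc $\gamma_x$ is longer than $h$, and on its last portion of length $h$ we have $\rho\ge\max_e\|D\Phi\|$. Together with \eqref{eq:upper}, this gives
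\[
\|\Phi(x)-\Phi(x'')\|+\Delta(x,x'')\le C\int_{\gamma_x}\rho\,ds+Ch\max_e\|D\Phi\|\le C\int_\gamma w_0\,ds .
\]
Define $y''$ in the same way from the last point of $\gamma$ in $K_i$. Applying \eqref{eq:lower} to $x'',y''$ and using the triangle inequality, we get
\[
\|\Phi(x)-\Phi(y)\|\le3\Delta(x,y)+C\int_\gamma w_0\,ds .
\]
Since $g=\tilde g$ on $S$, we have $\Delta(x,y)=M\,\E|\tilde g(x)-\tilde g(y)|\le\int_\gamma w_0\,ds$. This proves \eqref{eq:ug}.

By upper semicontinuity there is a smooth function $w\ge w_0$, bounded above and below by positive constants, with $\int_\Omega w\,dx\le\int_\Omega w_0\,dx+M$. By \eqref{eq:ug}, $\Phi|_S$ is $C$-Lipschitz for the metric $w^2|dx|^2$. Theorem \ref{thm:LN} gives an extension $\widetilde\Phi$ with values in the convex hull of the compact set $\Phi(\R^2)$, and with $\|D\widetilde\Phi\|\le Cw$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
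Let $Y=\DM(\Omega)$. Consider maps $\Phi=\sum_i\varphi_iF_i:\R^2\to Y$, where the sum is finite, $F_i\in Y$, and the $\varphi_i$ are bounded Lipschitz functions. By bilinearity, $\Theta(\Phi)=\sum_i\tau_{F_i}(\varphi_i)$ does not depend on the representation. Choosing linearly independent $F_i$ and using \eqref{eq:local}, we see that $\Theta(\Phi)$ depends only on $\Phi|_S$.

On the space $Y\otimes C_c^\infty(\R^2)$ of those maps with $\varphi_i\in C_c^\infty(\R^2)$, define the seminorms
\[
p_1(\Phi)=\int_S\|D\Phi\|\,dx,\qquad p_2(\Phi)=\inf\sum_i\|F_i\|\,\|\varphi_i\|_\infty ,
\]
the infimum being over all such representations. We claim that
\begin{equation}\label{eq:tensor}
|\Theta(\Phi)|\le C(1+A)\big(p_1(\Phi)+p_2(\Phi)\big).
\end{equation}

Fix a representation with $\|\varphi_i\|_\infty=1$. Then $\Phi$ takes values in the polytope $\Pi=\{\sum t_iF_i:|t_i|\le1\}$, and so does the map $\widetilde\Phi$ of Proposition \ref{prop:vector}. The map $t\mapsto\sum t_iF_i$ from the cube onto $\Pi$ has a Lipschitz right inverse: triangulate $\Pi$, lift the vertices, and extend affinely. Hence $\widetilde\Phi=\sum\psi_iF_i$ with Lipschitz functions $|\psi_i|\le1$, and
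\[
\Theta(\Phi)=\Theta(\widetilde\Phi)=\int_\Omega\sum_iF_i\cdot\nabla\psi_i\,dx+\sum_i\int_\Omega\psi_i\,d\div F_i .
\]
The last sum is at most $\sum\|F_i\|$ in absolute value. For almost every $x$, the inequality $|\sum t_iF_i(x)|\le\|\sum t_iF_i\|$ holds for all $t$ simultaneously. Taking $t_i=\partial_j\psi_i(x)$ for $j=1,2$, we find that the first integrand is at most $2\|D\widetilde\Phi(x)\|$ in absolute value. Since $\|\Phi\|_\infty\le\sum\|F_i\|$, Proposition \ref{prop:vector} gives \eqref{eq:tensor}.

By the Hahn--Banach theorem, $\Theta(\Phi)=\Theta_1(D\Phi|_S)+\Theta_2(\Phi)$ on $Y\otimes C_c^\infty(\R^2)$. Here $\Theta_1$ is a linear functional on $L^1(S;Y^2)$ of norm at most $C(1+A)$, and $\Theta_2$ is linear with $|\Theta_2|\le C(1+A)p_2$. For $F\in Y$, define $G_F\in L^\infty(S;\R^2)$ and a measure $\mu_F$ by
\[
-\int_SG_F\cdot v\,dx=\Theta_1(v_1F,v_2F),\qquad\int\varphi\,d\mu_F=\Theta_2(\varphi F),
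\]
for $v\in L^1(S;\R^2)$ and $\varphi\in C_c^\infty(\R^2)$. Here $v_jF$ and $\varphi F$ denote the $Y$-valued maps $x\mapsto v_j(x)F$ and $x\mapsto\varphi(x)F$. Both $G_F$ and $\mu_F$ are linear in $F$ and have norm at most $C(1+A)\|F\|$, and they satisfy \eqref{eq:rep}. So $F\mapsto F\chi_\Omega+G_F\chi_S$ is the required operator.
\end{proof}

\subsection{Failure of linear extension in higher dimensions}
Let $n\ge3$, $Q=(0,1)^n$ and $Q'=(0,1)^{n-1}$. We write $x=(x',x_n)$.

\begin{definition}
A \emph{configuration} $(W,\Sigma,f)$ in an open box $B$ consists of the following.
\begin{enumerate}
\item Finitely many closed $(n-1)$-simplices, called \emph{faces}, none of which meets the relative interior of another. Each face is labelled as a \emph{wall} or as a \emph{crack}. The union of the walls is $W$, and the union of the cracks is $\Sigma$.
\item A locally constant map $f$ from $B\setminus(W\cup\Sigma)$ into a finite metric space, which takes different values $f^+$ and $f^-$ on the two sides of each face.
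\end{enumerate}
A real function $u$ is \emph{admissible} if it is locally Lipschitz in $B\setminus(W\cup\Sigma)$ and has bounded gradient there. It then has one-sided limits $u^\pm$ on the faces. For Borel sets $E\subset W\cup\Sigma$ we put
\[
J(u;E)=\int_E|u^+-u^-|\,d\HH,\qquad J(f;E)=\int_E\dist(f^+,f^-)\,d\HH .
\]
\end{definition}

We describe $W$ and $\Sigma$ as polyhedral sets and leave their triangulation implicit. Integrals of $|\nabla u|$ never include jumps. The next lemma provides the building block.

\begin{lemma}\label{lem:block}
For every $k\ge1$ there are $\eta\in(0,1]$, $\ell>0$ and a configuration $(W_*,\Sigma_*,f_*)$ in $B_*=Q'\times(-\ell,\ell)$ with the following properties.
\begin{enumerate}[(i)]
\item Near $\partial B_*$ there are no cracks, $W_*$ coincides with $\{x_n=0\}$, and $f_*$ takes a value $p$ below this plane and a value $q$ above it, where $\dist(p,q)=1$.
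\item $1\le J(f_*;W_*)\le1+\eta$ and $J(f_*;\Sigma_*)\ge\frac14\sqrt k\,\eta$.
\item For every admissible $u$ and every $t\in[1,2]$,
\[
J(u;\Sigma_*)+t\,T(u)\le(t+\eta)J(u;W_*)+6\int_{B_*}|\nabla u|\,dx,
\]
where $T(u)=\int_{Q'}|u(x',\ell)-u(x',-\ell)|\,dx'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the target space.} Call the two vertex classes of the bipartite graph $D_k$ even and odd, and write $z\equiv j$ if the vertex $z$ and the integer $j$ have the same parity. The two ends of a diagonal have the same parity.

Let $m=2^{k+2}$. Form the graph with vertices $(z,j)$, where $z\equiv j$ and $0\le j\le m$, in which $(z,j)$ is joined to $(z',j+1)$ whenever $zz'$ is an edge of $D_k$. Identify all vertices with $j=0$ to one point $p$, and all vertices with $j=m$ to one point $q$. Let $Z$ be the resulting graph, with edges of length $1/m$. For each edge $zz'$ of $D_k$, the vertices over $z$ and $z'$ form a geodesic $\pi_{zz'}$ of length $1$ from $p$ to $q$.

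Let $ab\in\mathscr D$. A path from $(a,j)$ to $(b,j)$ either visits $p$ or $q$, or projects to a path in $D_k$. Since $d(a,b)\le m/4$, it follows that
\begin{equation}\label{eq:far}
\dist\big((a,j),(b,j)\big)\ge d(a,b)/m\qquad\text{if }j\equiv a,\quad m/8\le j\le7m/8 .
\end{equation}
There are at least $m/4$ such values of $j$.

For $\gamma:Z\to\R$, let $X_{zz'}(\gamma)\ge0$ be the total variation of $\gamma$ along $\pi_{zz'}$ minus $|\gamma(q)-\gamma(p)|$. We claim that, for a constant $C_k$,
\begin{equation}\label{eq:discrete}
\sum_{ab\in\mathscr D}\sum_{j\equiv a}d(a,b)|\gamma(a,j)-\gamma(b,j)|\le\sqrt k\,4^k|\gamma(q)-\gamma(p)|+C_k\sum_{zz'}X_{zz'}(\gamma).
\end{equation}
Every term is the integral over $s\in\R$ of the same term for $\chi_{\{\gamma>s\}}$. So we may assume that $\gamma$ takes the values $0$ and $1$. If some $X_{zz'}(\gamma)$ is nonzero, it is at least $1$, and a large $C_k$ suffices. Otherwise $\gamma$ is monotone along every $\pi_{zz'}$. Then either $\gamma$ is constant, or we may assume that $\gamma(p)=0$ and $\gamma(q)=1$.

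In the latter case put $\gamma(z,j)=0$ for $j\le0$ and $\gamma(z,j)=1$ for $j\ge m$. Let $g(z)$ be the least $j\equiv z$ with $\gamma(z,j)=1$. Monotonicity along $\pi_{zz'}$ gives $|g(z)-g(z')|=1$ for every edge $zz'$. Moreover $\sum_j|\gamma(a,j)-\gamma(b,j)|=\frac12|g(a)-g(b)|$. Thus \eqref{eq:discrete} follows from Lemma \ref{lem:diamond}.

\emph{Step 2: the geometry.} Since $n-1\ge2$, we can draw the edges and diagonals of $D_k$ in $Q'$ as segments without crossings. Let $I_{ab}$ be the closed middle third of the diagonal $ab$. Let $Y_z$ be the closed star formed by the halves of edges and the thirds of diagonals that end at $z$. Among these compact sets, the only intersecting pairs are $Y_z,Y_{z'}$ for an edge $zz'$, and $I_{ab},Y_z$ for $z\in\{a,b\}$.

For small $r>0$, with $\dist_\infty$ the distance in the maximum norm, put
\[
U_z=\{\dist_\infty(\cdot,Y_z)<r\},\qquad\phi_z=\big(2-\dist_\infty(\cdot,Y_z)/r\big)_+ .
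\]
Then $U_z$ is star-shaped with respect to a ball, and $\phi_z\ge1$ on $U_z$. For a diagonal $ab$, use Cartesian coordinates $(y_1,y'')$ of $\R^{n-1}$ in which $I_{ab}=[-\lambda,\lambda]\times\{0\}$ and $a$ lies in $\{y_1<0\}$. With $r'=r/n$, put
\[
\psi_{ab}(y)=c_{ab}\big(r'-\max\{|y_1|-\lambda,|y''|_\infty\}\big)_+,
\]
where $c_{ab}$ is chosen so that $\int\psi_{ab}(0,y'')\,dy''=d(a,b)$. In the \emph{corridor} $\{|y_1|<\lambda,\ |y''|_\infty<r'\}$, the function $\psi_{ab}$ is positive and independent of $y_1$. The part of the corridor with $y_1<-\lambda+r'$ lies in $U_a$, and the part with $y_1>\lambda-r'$ lies in $U_b$.

Fix $r$ so small that these piecewise affine functions have compact supports in $Q'$, that two supports meet only if the corresponding sets $Y_z$, $I_{ab}$ meet, and that the supports of $\phi_a$ and $\phi_b$ meet that of $\psi_{ab}$ only in $\{y_1<0\}$ and $\{y_1>0\}$ respectively. Let
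\[
O_z=\{\phi_z>0\}\cup\bigcup_{ab\ni z}\big(\{\psi_{ab}>0\}\cap\{\text{the open side of $y_1=0$ containing }z\}\big).
\]
Two distinct sets $O_z$, $O_{z'}$ meet only if $zz'$ is an edge.

Let $\epsilon,h\in(0,1]$, to be chosen. Below, $C$ may depend on $n$, $k$ and the choices made so far, but not on $\epsilon$, $h$ or $u$. For $1\le j\le m-1$ put
\[
\theta_j=\sum_{z\equiv j}\phi_z+\epsilon\sum_{ab\in\mathscr D,\ a\equiv j}\psi_{ab},\qquad H_j=\theta_1+\dots+\theta_j,\qquad H_0=0 .
\]
Let $R$ be a constant, independent of $\epsilon$, with $R\geq 1+\max H_{m-1}$, and let $\ell=hR$. Define $f_*=p$ in $\{x_n<0\}$, $f_*=q$ in $\{x_n>hH_{m-1}\}$, and $f_*=(z,j)$ in the \emph{room}
\[
\{x'\in O_z,\ hH_{j-1}(x')<x_n<hH_j(x')\},\qquad z\equiv j,\quad 1\le j\le m-1 .
\]
The walls are the graphs of $hH_0,\dots,hH_{m-1}$. The cracks are the vertical interfaces $\Sigma_{ab,j}$, lying over $\{y_1=0\}$, between the rooms $(a,j)$ and $(b,j)$. The area of $\Sigma_{ab,j}$ is $h\epsilon\,d(a,b)$. Property (i) is clear. We set
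\[
\eta=h\epsilon\sqrt k\,4^k .
\]

\emph{Step 3: the jumps of $f_*$.} Along almost every vertical line, the values of $f_*$ lie on a single geodesic $\pi_{zz'}$ and are met in order. So their jumps add up to $1$. The walls have slope at most $Ch$, and hence
\[
1\le J(f_*;W_*)\le1+Ch^2 .
\]
Once $\epsilon$ is fixed, this is at most $1+\eta$ for small $h$, and also $\eta\le1$. By \eqref{eq:far} and Lemma \ref{lem:diamond},
\[
J(f_*;\Sigma_*)\ge\frac m4\sum_{ab\in\mathscr D}h\epsilon\,d(a,b)\,\frac{d(a,b)}m=\frac14\sqrt k\,\eta .
\]
This proves (ii).

\emph{Step 4: the jumps of scalar functions.} Let $u$ be admissible. Write $T=T(u)$ and $L=\int_{B_*}|\nabla u|\,dx$. Let $V$ be the integral over $x'\in Q'$ of the total variation of $u(x',\cdot)$ on $(-\ell,\ell)$. Then
\begin{equation}\label{eq:V}
T\le V\le J(u;W_*)+L .
\end{equation}

For a room $v=(z,j)$, define on $O_z\times(0,1)$ the function
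\[
u_v(x',s)=u\big(x',hH_{j-1}(x')+hs\,\theta_j(x')\big).
\]
For small $h$, this change of variables has differential of norm at most $2$. Its Jacobian is $h\theta_j$. So, for every Borel set $E\subset O_z$,
\begin{equation}\label{eq:change}
h\int_{E\times(0,1)}\theta_j|\nabla u_v|\le2\int_{(\text{room }v)\cap(E\times\R)}|\nabla u|\,dx .
\end{equation}
Put $U_v=U_z$. For the two remaining vertices put $U_p=U_q=Q'$, $u_p(x',s)=u(x',-\ell)$ and $u_q(x',s)=u(x',\ell)$. Let $\gamma(v)$ be the mean of $u_v$ over $U_v\times(0,1)$. Then
\begin{equation}\label{eq:poinc}
h\int_{U_v\times(0,1)}|u_v-\gamma(v)|\le CL\qquad\text{for every }v\in Z .
\end{equation}
For rooms, this follows from the Poincar\'e inequality and \eqref{eq:change}, because $\theta_j\ge1$ on $U_z$. For $p$ and $q$, it follows from the trace and Poincar\'e inequalities in the slabs of height $h$ at the bottom and top of $B_*$, rescaled to unit cubes.

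Over a point $x'$ of the nonempty open set $U_z\cap U_{z'}$, the vertical line passes through all the rooms of $\pi_{zz'}$ in order. Hence $X_{zz'}$, evaluated on the numbers $u_v(x',s)$, is at most the total variation of $u(x',\cdot)$ minus $|u(x',\ell)-u(x',-\ell)|$. This difference is nonnegative for every $x'\in Q'$, and its integral is $V-T$. Integrating over $(U_z\cap U_{z'})\times(0,1)$ and using \eqref{eq:poinc}, we get the first of the following bounds. The second follows from \eqref{eq:poinc} and $|Q'|=1$.
\begin{equation}\label{eq:gamma}
hX_{zz'}(\gamma)\le Ch(V-T)+CL,\qquad h|\gamma(q)-\gamma(p)|\le hT+CL .
\end{equation}

Now consider a crack $\Sigma_{ab,j}$ and the adjacent room $v=(a,j)$. For $-\lambda<y_1<-\lambda+r'$ and $|y''|_\infty<r'$,
\[
|u_v(0^-,y'',s)-\gamma(v)|\le|u_v(y_1,y'',s)-\gamma(v)|+\int_{-\lambda}^0|\partial_1u_v(\xi,y'',s)|\,d\xi .
\]
Multiply by $h\epsilon\psi_{ab}(0,y'')$, integrate in $(y'',s)$, and average in $y_1$. The left side becomes $\int_{\Sigma_{ab,j}}|u^--\gamma(v)|\,d\HH$, where $u^-$ is the limit from the room $v$. The first term on the right is at most $C\epsilon L$, by \eqref{eq:poinc}. In the corridor we have $\epsilon\psi_{ab}(0,y'')\le\theta_j$. So by \eqref{eq:change}, the second term is at most twice the integral of $|\nabla u|$ over the part of the room $v$ above the corridor. The same holds for the room $(b,j)$.

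All these parts of rooms are disjoint. Adding the estimates and using \eqref{eq:discrete} and \eqref{eq:gamma}, we obtain
\begin{align*}
J(u;\Sigma_*)&\le h\epsilon\sum_{ab\in\mathscr D}\sum_{j\equiv a}d(a,b)|\gamma(a,j)-\gamma(b,j)|+(2+C\epsilon)L\\
&\le\eta T+C\epsilon h(V-T)+(2+C\epsilon)L .
\end{align*}
Fix $\epsilon$ so that $C\epsilon\le1$ in the last line, and then fix $h$ as small as required above. For $1\le t\le2$ we get
\[
J(u;\Sigma_*)+tT\le(t-1+\eta)T+V+3L\le(t+\eta)V+3L .
\]
Now (iii) follows from \eqref{eq:V}, since $t+\eta\le3$.
\end{proof}

We shall twice need to \emph{open} a family of faces of a configuration in $Q$. For each face $\sigma$ of the family, use coordinates in which $\sigma\subset\{x_n=0\}$. Choose a relatively open simplex $\sigma'$ whose closure lies in the relative interior of $\sigma$, and let $\beta(x')=\dist(x',\R^{n-1}\setminus\sigma')$. Take $r>0$ so small that the closed prisms $\overline{\sigma'}\times[-r,r]$ lie in $Q$, are pairwise disjoint, and meet no face other than their own. For small $\delta>0$, the \emph{lens}
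\[
L_\sigma=\{|x_n|<\delta\beta(x')\}
\]
is an open convex polytope inside the prism. Define $\Psi$ to be the identity outside the prisms, and in each prism set
\[
\Psi(x',x_n)=\big(x',\,x_n+\operatorname{sign}(x_n)\,\delta\beta(x')(1-|x_n|/r)\big).
\]
Then $\Psi$ is a locally bi-Lipschitz homeomorphism of $Q\setminus\bigcup\overline{\sigma'}$ onto $Q\setminus\bigcup\overline{L_\sigma}$, and $D\Psi$ tends uniformly to the identity as $\delta\to0$. The jump of $u\circ\Psi$ at $x'\in\sigma'$ is $u(x',\delta\beta(x'))-u(x',-\delta\beta(x'))$.

\begin{proposition}\label{prop:config}
For every $\Lambda>0$ there is a configuration $(W,\Sigma,f)$ in $Q$, with $W\cup\Sigma\Subset Q$, such that $J(f;\Sigma)\ge\Lambda J(f;W)>0$ and
\[
J(u;\Sigma)\le2J(u;W)+7\int_Q|\nabla u|\,dx\qquad\text{for all admissible }u .
\]
\end{proposition}

\begin{proof}
Fix $k$ and the block of Lemma \ref{lem:block}. Say that a configuration has \emph{type} $t$ if there is $c<7$ such that all admissible $u$ satisfy
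\begin{equation}\label{eq:type}
J(u;\Sigma)\le tJ(u;W)+c\int_Q|\nabla u|\,dx .
\end{equation}
From a configuration of type $t\in[1,2]$ we construct one of type $t+\eta$, denoted $(W',\Sigma',f')$, such that
\begin{equation}\label{eq:gain}
J(f;W)\le J(f';W')\le(1+\eta)J(f;W),\qquad J(f';\Sigma')\ge J(f;\Sigma)+\tfrac18\sqrt k\,\eta\,J(f;W).
\end{equation}

Open all the walls, with $\HH(\sigma')\ge\frac34\HH(\sigma)$. Take $\delta$ so small that
\[
c\int_Q|\nabla(u\circ\Psi)|\,dx\le c'\int_{Q\setminus\bigcup L_\sigma}|\nabla u|\,dx
\]
for all $u$, with some $c'\in[6,7)$. In each lens place finitely many similar copies of $B_*$ with disjoint closures contained in the lens. We place them so that their middle sections $\{x_n=0\}$ lie on $\sigma$ and cover at least half of its area.

In each box replace the wall by the corresponding copy of $(W_*,\Sigma_*,f_*)$. For the target, multiply the metric of $Z$ by $\dist(f^+,f^-)$, and glue this copy of $Z$ to the old target by identifying $p$ with $f^-$ and $q$ with $f^+$. The gluing is along isometric two-point sets, so it changes no distance in either space. Outside the boxes we change nothing. By (i) we obtain a configuration, and (ii) gives \eqref{eq:gain}.

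Let $u$ be admissible for the new configuration. All new faces lie in the lenses, so $u\circ\Psi$ is admissible for the old one. It has the same jumps as $u$ on $\Sigma$. Integrating along the segments that cross the lenses perpendicularly to the walls, we find
\[
J(u\circ\Psi;W)\le J\big(u;W\setminus\textstyle\bigcup B\big)+\displaystyle\sum_BT_B(u)+\int_{\bigcup L_\sigma\setminus\bigcup B}|\nabla u|\,dx .
\]
Here $B$ runs over the boxes, and $T_B$ is the quantity $T$ for the box $B$. Apply \eqref{eq:type} to $u\circ\Psi$. Then add, for each box, the inequality (iii), which is invariant under similarities. The terms $tT_B(u)$ cancel, and we are left with
\[
J(u;\Sigma')\le(t+\eta)J(u;W')+c'\int_Q|\nabla u|\,dx .
\]
So the new configuration has type $t+\eta$.

Start with the characteristic function of an $n$-simplex compactly contained in $Q$, and label all its faces as walls. This configuration has type $1$. Let $J_0>0$ be its value of $J(f;W)$. After $\lfloor1/\eta\rfloor\ge1/(2\eta)$ steps the type is at most $2$. By \eqref{eq:gain}, we then have $J_0\le J(f;W)\le3J_0$ and $J(f;\Sigma)\ge\frac1{16}\sqrt k\,J_0$. It remains to take $k\ge(48\Lambda)^2$.
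\end{proof}

Next we turn the cracks into an open set.

\begin{lemma}\label{lem:lenses}
For every $k\ge1$ there are finitely many open convex polytopes $L_\sigma\Subset Q$ with disjoint closures, unit vectors $\nu_\sigma$ and functions $\varphi_\sigma\in C_c^\infty(Q)$, such that $\omega=\bigcup L_\sigma$ satisfies $|\omega|\le\frac12$,
\begin{equation}\label{eq:scalar}
N_\omega(\varphi)\le32\int_{Q\setminus\omega}|\nabla\varphi|\,dx\qquad\text{for all }\varphi\in C_c^\infty(\R^n),
\end{equation}
and
\begin{equation}\label{eq:vector}
\sum_\sigma\int_{L_\sigma}\nu_\sigma\cdot\nabla\varphi_\sigma\,dx\ge k,\qquad\int_{Q\setminus\omega}\max_\sigma|\nabla\varphi_\sigma|\,dx\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Take a configuration from Proposition \ref{prop:config}, and rescale the metric of the target so that $J(f;W)=\frac13$ and $J(f;\Sigma)\ge k+1$. Open all the cracks, with the $\sigma'$ so large that $J(f;\Sigma\setminus\bigcup\sigma')\le\frac13$, and with $\delta$ small. Let $L_\sigma$ be the lenses, and let $\nu_\sigma$ be the direction of $x_n$ in the coordinates used for $\sigma$.

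The function $\varphi\circ\Psi$ is admissible and has no jump on $W$. Therefore
\begin{equation}\label{eq:jump}
J(\varphi\circ\Psi;\Sigma)\le14\int_{Q\setminus\omega}|\nabla\varphi|\,dx .
\end{equation}
In $L_\sigma$ consider the reflection $\psi(x)=\varphi(x',2\delta\beta(x')-x_n)$. It uses the values of $\varphi$ in $L_\sigma^*=\{\delta\beta<x_n<3\delta\beta\}$. The sets $L_\sigma^*$ are disjoint subsets of $Q\setminus\omega$. Test $N_{L_\sigma}$ with $\varphi+\min\{1,\dist(\cdot,\R^n\setminus L_\sigma)/\epsilon\}(\psi-\varphi)$, and let $\epsilon\to0$. This gives
\[
N_{L_\sigma}(\varphi)\le\int_{L_\sigma}|\nabla\psi|\,dx+\int_{\partial L_\sigma}|\psi-\varphi|\,d\HH .
\]
The first term is at most $2\int_{L_\sigma^*}|\nabla\varphi|\,dx$. On the upper half of $\partial L_\sigma$ we have $\psi=\varphi$. On the lower half, $\psi-\varphi=\varphi(x',3\delta\beta)-\varphi(x',-\delta\beta)$. So the second term is at most $2\int_{L_\sigma^*}|\nabla\varphi|\,dx+2J(\varphi\circ\Psi;\sigma)$. Summing over $\sigma$ and using \eqref{eq:jump} gives \eqref{eq:scalar}.

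Let $\mu$ be the measure $J(f;\cdot)$, and let $f_\sigma^-$ be the value of $f$ just below $\sigma$. The function $\dist(f,f_\sigma^-)$ is constant near $\partial Q$. Subtracting this constant, we get $u_\sigma\in BV(\R^n)$ with compact support in $Q$ and
\[
|Du_\sigma|\le\mu,\qquad\nu_\sigma\cdot Du_\sigma(L_\sigma)=\mu(\sigma'),\qquad\mu(\partial L_\sigma)=0 .
\]
Let $\varphi_\sigma=u_\sigma*\varrho_\epsilon$, where $\varrho_\epsilon$ is a standard mollifier. Then $\max_\sigma|\nabla\varphi_\sigma|\le\mu*\varrho_\epsilon$. As $\epsilon\to0$, the first quantity in \eqref{eq:vector} tends to $\sum\mu(\sigma')\ge k+\frac23$. The upper limit of the second is at most $\mu(\R^n\setminus\omega)\le\frac23$. So \eqref{eq:vector} holds for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Choose cubes $Q_k$ of side $\ell_k$, with disjoint closures contained in $\{x_1>0\}$, that converge to the origin. For each $k$ take the objects of Lemma \ref{lem:lenses}. Divide $Q_k$ into $N_k^n$ equal subcubes, where $N_k$ is so large that
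\[
\kappa_k:=N_k\ell_k^{n-1}\ge\sum_\sigma\|\varphi_\sigma\|_\infty .
\]
Place a rescaled copy of $\omega$ in each subcube. Let $\hat L_\sigma$ be the union of the copies of $L_\sigma$ in $Q_k$. Let $\hat\varphi_\sigma\in C_c^\infty(Q_k)$ be the sum of the copies of $\varphi_\sigma$, rescaled in the independent variable only. For these objects \eqref{eq:vector} holds with right-hand sides $k\kappa_k$ and $\kappa_k$.

Let $\Omega_0$ be the union of all the lenses, for all $k$. By \eqref{eq:dual} and the scale invariance of \eqref{eq:scalar},
\[
N_{\Omega_0}(\varphi)\le32\int_{\R^n\setminus\Omega_0}|\nabla\varphi|\,dx .
\]
So $\Omega_0$ is an extension domain, by Theorem \ref{thm:char}.

To make it connected, choose a point in each lens, list these points in order of increasing $k$, and join consecutive points by segments. The segments converge to the origin, and each has a neighbourhood that meets only finitely many $Q_k$. As $n\ge3$, a segment has open neighbourhoods with arbitrarily small volume and boundary area. We can thus choose neighbourhoods of the segments whose union $\mathcal T$ is bounded and satisfies
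\[
\HH(\partial\mathcal T)\le1,\qquad\int_{\overline{\mathcal T}\cap Q_k}\max_\sigma|\nabla\hat\varphi_\sigma|\,dx\le\kappa_k\quad\text{for every }k .
\]
The set $\Omega=\Omega_0\cup\mathcal T$ is bounded, open and connected. It is an extension domain. Indeed, let $F\in\DM(\Omega)$, and let $G$ extend $F|_{\Omega_0}$. Then $G+(F-G)\chi_{\mathcal T}$ equals $F$ in $\Omega$, and it belongs to $\DM(\R^n)$ by Theorem \ref{thm:CLT} applied to $\mathcal T$.

Suppose that $\mathcal E:\DM(\Omega)\to\DM(\R^n)$ is a bounded linear extension operator, and put $c=2\|\mathcal E\|$. Fix $k$. Let $F_\sigma=\nu_\sigma$ on $\hat L_\sigma\setminus\overline{\mathcal T}$, and $F_\sigma=0$ in the rest of $\Omega$. Every signed sum $\sum\pm F_\sigma$ vanishes in $\mathcal T$ and is constant in each lens outside $\overline{\mathcal T}$. Hence its norm in $\DM(\Omega)$ is at most $1+\HH(\partial\mathcal T)\le2$.

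By linearity, the fields $G_\sigma=\mathcal EF_\sigma$ satisfy $\|\sum\pm G_\sigma\|\le c$ for every choice of signs. There are only finitely many choices. Taking the best one for each point and each component, we get
\[
\sum_\sigma|G_\sigma(x)|\le nc\quad\text{for a.e. }x .
\]
Also $|\div G_\sigma|(\R^n)\le c$ for each $\sigma$. Therefore
\begin{align*}
(k-1)\kappa_k&\le\sum_\sigma\int_\Omega F_\sigma\cdot\nabla\hat\varphi_\sigma\,dx
=-\sum_\sigma\int_SG_\sigma\cdot\nabla\hat\varphi_\sigma\,dx-\sum_\sigma\int\hat\varphi_\sigma\,d\div G_\sigma\\
&\le nc\int_S\max_\sigma|\nabla\hat\varphi_\sigma|\,dx+c\sum_\sigma\|\varphi_\sigma\|_\infty\le(n+1)c\,\kappa_k .
\end{align*}
This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:banach}]
Take cubes $Q_k$ as above, with sides $\ell_k\le1$ so small that $\ell_k\max_\sigma\|\varphi_\sigma\|_\infty\le1$. Put a single rescaled copy $\omega_k$ of the $k$-th set $\omega$ in $Q_k$. Let $D$ be a large ball minus the closure of $\bigcup\omega_k$.

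The set $Q_k\setminus\overline{\omega_k}$ is a Lipschitz domain. By \eqref{eq:scalar} and the density of smooth functions, every $u\in W^{1,1}(D)$ extends to $W^{1,1}(Q_k)$ with
\[
\int_{\omega_k}|\nabla u|\,dx\le33\int_{Q_k\setminus\omega_k}|\nabla u|\,dx .
\]
Since $|\omega_k|\le\frac12|Q_k|$, the Poincar\'e inequality bounds the $L^1(Q_k)$ norm of the extension by $C(n)\|u\|_{W^{1,1}(Q_k\setminus\overline{\omega_k})}$. The origin is removable for $W^{1,1}$, and the ball is an extension domain. So $D$ is a $W^{1,1}$-extension domain.

Let $\Phi_k:D\to c_0$ have as its nonzero coordinates the functions $\varphi_\sigma$, rescaled to $Q_k$. By \eqref{eq:vector}, its $W^{1,1}(D;c_0)$ norm is at most $2\ell_k^{n-1}$. The integral of $\nu_\sigma\cdot\nabla\varphi$ over a lens depends only on the trace of $\varphi$ on the boundary of that lens. Hence, by \eqref{eq:vector} again, the gradient of any extension of $\Phi_k$ has $L^1$ norm at least $k\ell_k^{n-1}$.
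\end{proof}

\end{document}
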